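\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Faster Agreement for Every Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two Bayesians with a common prior talk until their estimates of a bounded quantity differ by at most $\eps$, except with probability $\delta$. Aaronson (2005) showed that $O(1/(\delta\eps^2))$ bits suffice and asked whether this bound is tight. We show that it is not. For every fixed $\delta$ and every prior, however correlated the agents' signals are, $\eps^{-2+c/\log\log(1/\eps)}$ bits suffice, where $c>0$ depends only on $\delta$. The protocol has agents occasionally \emph{babble}, which turns agreement under a correlated prior into a matrix balancing problem under an independent one.
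\end{abstract}

\section{Introduction}

People and algorithms often need to reconcile estimates based on different evidence. A doctor and a diagnostic model may assess the same patient, and two analysts may forecast the same election. Aumann (1976) showed that Bayesians with a common prior must hold the same estimate once their estimates are common knowledge. This leaves open how much they must say to each other first.

Aaronson (2005) proved that $O(1/(\delta\eps^2))$ bits bring two estimates within $\eps$ of each other with probability $1-\delta$, regardless of how much the agents know. He also gave examples where the standard protocol, in which agents take turns announcing their estimates, needs almost $1/\eps^2$ bits. His best lower bound for arbitrary protocols was of order $\log(1/\eps)$, and he asked whether the upper bound is tight.

We answer this question in the negative. For each fixed $\delta$, we improve the upper bound by the factor
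\[
2^{\,\Omega(\log(1/\eps)/\log\log(1/\eps))},
\]
with no assumption on the prior. This factor exceeds every power of $\log(1/\eps)$, and even $\exp((\log(1/\eps))^{0.99})$. It falls short of a fixed power of $1/\eps$, and we do not determine the exact complexity of agreement.

Aaronson's bound comes from a decomposition of variance. Agents who disagree can move the estimate of an outside observer by about $\eps$ with one bit, and this estimate has total variance at most $1/4$. So the hard case is one where no short conversation moves the observer's estimate by much more than $\eps$. We show that in this case the agents can agree by other means.

We begin with the role of babbling. Suppose each agent thinks that the other may have been sending uninformative messages since some earlier date. This possibility pulls the agent's estimate toward the one held at that date. Both estimates equal a given target when the sincere messages exactly offset these pulls. The condition says that a certain matrix has constant row and column averages under a product measure, even when the signals are correlated. We construct a martingale that balances this matrix. Either it produces agreement, or it moves the observer's estimate by an amount proportional to the distance already traveled.

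Next, we iterate this dichotomy. If agreement keeps failing, the moves grow geometrically, which is impossible in the hard case. The difficulty is that a long conversation exposes a babbler when signals are correlated. We protect one agent's babbling by having the other forecast her messages, and we periodically restart the other's babbling.

Section~\ref{s:setup} gives the model and the main theorem. Section~\ref{s:babble} develops the dichotomy, and Section~\ref{s:amp} iterates it. Section~\ref{s:conc} concludes. Proofs are in Appendix~\ref{s:proofs}.

\paragraph{Related Literature}
Geanakoplos and Polemarchakis (1982) showed that the standard protocol ends in agreement on a finite state space. The closest work is Aaronson (2005), whose model and variance argument we use. His attenuated protocol adds noise to messages and beats the standard protocol on a particular family of priors. We use noise differently, and our bound holds for all priors.

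Later work studies other aspects of agreement. Frongillo, Neyman, and Waggoner (2023) give conditions under which it implies accuracy. Collina, Goel, Gupta, and Roth (2024) replace Bayesian updating with calibration. Bedaywi, Emmons, Haghtalab, and Russell (2026) compare agreement with other protocols for making decisions. To our knowledge, none of this work improves Aaronson's worst-case dependence on $\eps$.

Our tools have antecedents in several areas. The balancing process is a bi-martingale in the sense of Aumann and Hart (1986). Our schemes are fractional partitions into rectangles, as in Jain and Klauck (2010) and Kerenidis et al.\ (2012). We simulate them by rejection sampling, a standard technique in protocol compression (Barak et al., 2013). Finally, agreement is a weighted form of degree regularity, for which Garbe and Hladk\'y (2024) prove tower lower bounds in the setting of vertex partitions.

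\section{Basic Setup}\label{s:setup}

Alice observes $x\in X$ and Bob observes $y\in Y$, where $X$ and $Y$ are finite and $(x,y)$ is drawn from a common prior $\mu$. They want to estimate $f:X\times Y\to[0,1]$.

A \emph{protocol} is a finite binary tree. At each internal node a designated agent sends a bit, with a probability that depends on that agent's signal. The length of the protocol is the depth of the tree. An agent's estimate is the expectation of $f$ given the agent's signal and the transcript. The agents \emph{$(\eps,\delta)$-agree} if their final estimates differ by more than $\eps$ with probability at most $\delta$.

\begin{theorem}\label{t:main}
For every $\delta\in(0,1)$ there are $c,\eps_0>0$ with the following property. For all $\eps<\eps_0$ and all $X,Y,\mu,f$, some protocol of length at most
\[
\eps^{-2+c/\log\log(1/\eps)}
\]
makes the agents $(\eps,\delta)$-agree.
\end{theorem}

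The probability of reaching a node given $(x,y)$ factors as $\alpha(x)\beta(y)$. We call any pair $R=(\alpha,\beta)$ of nonnegative functions a \emph{rectangle}. Its \emph{mass} is $m(R)=\sum_{x,y}\mu(x,y)\alpha(x)\beta(y)$. Its posterior is $\mu_R=\mu\alpha\beta/m(R)$, and its \emph{value} $v(R)$ is the mean of $f$ under $\mu_R$. The agents' estimates are
\[
G_\beta(x)=\frac{\sum_y\mu(x,y)\beta(y)f(x,y)}{\sum_y\mu(x,y)\beta(y)},\qquad
H_\alpha(y)=\frac{\sum_x\mu(x,y)\alpha(x)f(x,y)}{\sum_x\mu(x,y)\alpha(x)}.
\]
Note that an agent's own messages do not change that agent's estimate. We call $R$ \emph{agreeing} if $\mu_R(|G_\beta-H_\alpha|>\eps)\le\delta/2$. A protocol \emph{from} $R$ is a protocol for the prior $\mu_R$.

The following facts are standard and underlie Aaronson's bound.

\begin{lemma}\label{l:var}
Let $v_k$ be the value after $k$ bits of a protocol from $R$, and let $v_\infty$ be the final value.
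\begin{enumerate}
\item[(i)] The value and both estimates are martingales, and
$\E(v_\infty-v_0)^2=\sum_k\E(v_k-v_{k-1})^2\le1/4$.
\item[(ii)] If $J$ is a function of the transcript and $\chi$ is convex, then $\E\chi(\E[f\mid J])\le\E\chi(v_\infty)$.
\item[(iii)] If $R$ is not agreeing, some one-bit protocol has $\E|v_1-v_0|\ge\eps\delta/4$.
\end{enumerate}
\end{lemma}

From now on $\delta$ is fixed and $\eps$ is sufficiently small. Logarithms are base 2. Constants, including implied ones, may depend on $\delta$ but not on $X,Y,\mu,f$. We set
\[
T=\log(1/\eps),\quad B=\lfloor c_0T/\log T\rfloor,\quad \sigma=2^{B/2}\eps,\quad \Theta=2^{6B}\eps,\quad \Lambda=W^5\Theta.
\]
The small constant $c_0>0$ and the number $W\le\eps^{-1/1000}$ are chosen in Section~\ref{s:amp}. No other constant depends on $c_0$. Observe that $2^B$ is $\eps^{-o(1)}$ but exceeds every fixed power of $T$.

\subsection{Discussion}

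Our protocol uses private randomness, as does Aaronson's smoothed protocol. It needs no shared randomness, mediator, or noisy channel. The agents know the protocol and update correctly, and the bound on its length holds in the worst case.

The quantity being estimated may depend on more than the two signals, since we can replace it by its conditional expectation given $(x,y)$. We count communication only and make no claim about computation. We have not tried to optimize the dependence of $c$ on $\delta$.

\section{Babbling}\label{s:babble}

\subsection{Guarded Protocols}

When signals are correlated, Bob can usually tell random bits from sincere ones. We prevent this by having him tell a babbler what to imitate.

A \emph{guarded protocol} begins with Bob announcing a number $\bar H$ within $\eps$ of $\E[f\mid y]$. Immediately before each of Alice's bits, he announces a forecast $\hat p\in[0,1]$ within $\eps^2$ of his probability that the bit is 1. Any continuation can be put in guarded form by inserting forecasts and otherwise ignoring them. This multiplies its length by $O(T)$. All our guarded protocols have length at most $1/\eps$.

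A \emph{babbler} takes Alice's place and sends 1 with probability $(\hat p+\eps^2)/(1+2\eps^2)$. At a node with rectangle $(\alpha,\beta)$, let $\omega$ be the product of the babbler's probabilities for Alice's bits so far. We view $\omega$ as a constant function on $X$. Bob's probability for each of Alice's bits is at most $1+2\eps^2$ times the babbler's, so
\begin{equation}\label{e:guard}
\sum_x\mu(x,y)\alpha(x)\le2\omega\sum_x\mu(x,y)\qquad\text{whenever }\beta(y)>0.
\end{equation}
Probabilities in a guarded protocol refer to sincere play unless we say otherwise. The likelihood ratio $\rho=m(\omega,\beta)/m(\alpha,\beta)$ is then a nonnegative supermartingale starting at 1.

\begin{definition}
A node $(\alpha,\beta,\omega)$ is \emph{good} if there is an agreeing rectangle $(\alpha^*,\beta^*)$ with $\alpha^*\le\alpha+\omega$, $\beta^*\le\beta$, and $m(\alpha^*,\beta^*)\ge W^{-6}m(\alpha,\beta)$.
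\end{definition}

If Alice babbles with probability $1/2$, then two more bits at a good node give agreement with non-negligible probability.

\subsection{Schemes}

It is useful to work with a relaxation of protocols.

\begin{definition}
A \emph{split} of $(\alpha,\beta)$ with \emph{ratio} $K$ is a finitely supported random rectangle $(\alpha',\beta')$ such that $\alpha'\le K\alpha$, $\beta'\le K\beta$, and $\alpha'(x)\beta'(y)$ has mean $\alpha(x)\beta(y)$ whenever $\mu(x,y)>0$. A \emph{scheme} is a finite tree of splits. It has ratio $K$ if all its splits do. It has \emph{total ratio} $K$ if every leaf is bounded by $K$ times the root in both coordinates.
\end{definition}

We write $\Pr_0$ and $\E_0$ for the scheme's own randomness. The \emph{induced law} gives $(x,y)$ and the leaf $(\alpha',\beta')$ the probability $\Pr_0(\text{leaf})\,\mu(x,y)\alpha'(x)\beta'(y)/m(\text{root})$. We write $\E$ for expectations under this law, and the value is a martingale under it. Sending a bit is a split of ratio 2: each outcome has $\Pr_0$-probability $1/2$, and the sender's likelihood is doubled.

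\begin{lemma}\label{l:sim}
A scheme of depth $d$ and ratio $K$ can be simulated with public coins and $O(dK^2\log 2d)$ bits. The simulation succeeds with a probability that is at least $1/2$ and does not depend on the signals. Conditional on success, the signals and the selected leaf have the induced law.
\end{lemma}

The simulation reveals more than the selected leaf, so it can destroy agreement. By Lemma~\ref{l:var}(ii), however, it preserves movement of the value. We will always fix the public coins by averaging.

The next lemma is our main construction. Let $Q=Q_X\otimes Q_Y$ be a product probability measure, and write $\av{\cdot}$ for expectation under $Q$. For a real matrix $F$, write $Fb(x)=\sum_yQ_Y(y)F(x,y)b(y)$, and define $F^{\top}a$ in the same way.

\begin{lemma}\label{l:bal}
For each $\eta\in(0,1)$ there is $C_1$ such that the following holds for large $B$. Suppose $\av{|F1-1|}+\av{|F^{\top}1-1|}\le\eta^2$. Then there is a scheme from $(1,1)$, valid for every prior, with depth at most $C_1B$, ratio $B^{C_1}$, and total ratio $2^{C_1B}$. Its leaves $(a,b)$ carry sets $X_*\subset X$ and $Y_*\subset Y$ such that, with $g=Fb$ and $h=F^{\top}a$:
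\begin{enumerate}
\item[(i)] $\E_0\av a=\E_0\av b=\E_0[\av a\av b]=1$.
\item[(ii)] $\E_0\av{a\one_{X_*}}$ and $|\E_0\av{a(g-1)\one_{X_*}}|$ are $O(\eta)$, and likewise for $b,h,Y_*$.
\item[(iii)] The error $s=\av{a|g-1|\one_{X\setminus X_*}}+\av{b|h-1|\one_{Y\setminus Y_*}}$ satisfies $\E_0s=O(\eta)$ and $\Pr_0(s>2^{-7B})=O(\eta)$.
\end{enumerate}
The implied constants here are absolute.
\end{lemma}

The proof rests on a least-squares duality. Either Bob can rescale the error in the row averages by a fair gamble, or Alice can reveal something about that error while barely changing the column averages. Alice can do this only for a limited time, so Bob's gambles usually drive the error to zero.

\subsection{Agreement or Movement}

We now apply Lemma~\ref{l:bal} to a rectangle whose value lies above earlier estimates of both agents.

\begin{proposition}\label{p:push}
There are constants $c_*,C_*>0$ such that the following holds if $W\ge2^{C_*B}$. Let $(\alpha,\beta,\omega)$ be a node of a guarded protocol. Let $R=(\alpha',\beta')$ and the number $\bar G$ satisfy
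\[
\alpha'\le W\alpha,\qquad\beta'\le W\beta,\qquad m(\omega,\beta)\le Wm(R),\qquad G_\beta\le\bar G\ \text{ on the support of }\alpha'.
\]
Suppose that $v(R)\ge\bar H+\Lambda/2$ and that $z=v(R)-\bar G$ lies in $[\eps^2,2\Theta]$. Then either the node is good, or some scheme from $R$ with depth at most $C_*B$, ratio $T^{C_*}$, and total ratio $2^{C_*B}$ has $\E|v_\infty-v(R)|\ge c_*z$.
\end{proposition}

To see the idea, choose a target $t$ slightly below $v(R)$. Adding a multiple of $\beta$ to Bob's likelihood corresponds to his having babbled since the node, and it pulls Alice's estimate down toward $\bar G$. Adding a multiple of $\omega$ to Alice's likelihood pulls Bob's estimate down toward $\bar H$. Lemma~\ref{l:bal} makes the sincere parts offset these pulls almost exactly.

It remains to check that babbling is rare in the resulting rectangle. Bob rarely babbles because the target is close to the value, provided the scheme has not moved the value. The event that both agents babble is rare because $\bar H$ is very far away.

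\section{Amplification}\label{s:amp}

Let $\ell_1=\lceil T^{2C_*+3}\rceil$ and $\ell=4B\ell_1$. Let $n=\lceil C_2\log T\rceil$ for a large constant $C_2$, and set $W=2^{(C_*+20)nB}$. Since $nB=O(c_0T)$, we can choose $c_0$ so that $W\le\eps^{-1/1000}$.

\begin{definition}
A node with value $v$ is \emph{calm} if every protocol from it of length at most $\ell$ has $\E(v_\infty-v)^2\le\sigma^2$. It is \emph{far} if $|v-\bar H|\ge\Lambda$.
\end{definition}

\begin{proposition}\label{p:amp}
Suppose a node in the first $1/(2\eps)$ bits of a guarded protocol is calm and far and has $\rho\le10$. Then some guarded continuation of length at most $\ell$ ends at a good node with probability at least $1/W$.
\end{proposition}

Suppose good nodes are rare and one of Bob's bits can raise Alice's estimate by some amount. Applying Proposition~\ref{p:push} $n$ times multiplies this movement by a large power of $T$. We then simulate the resulting scheme in guarded form, using at most $\ell_1$ bits. One of these bits must move Alice's estimate by more than the original bit did. We restart the argument from that bit, and eventually contradict calmness.

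\begin{proposition}\label{p:attempt}
Let $N=\lceil\eps^{-1/10}\rceil$. For every prior there is a protocol of length $NT^{O(1)}$ such that either
\begin{enumerate}
\item[(a)] $\E(v_\infty-v_0)^2\ge N\sigma^2/200$, or
\item[(b)] the protocol ends at an agreeing leaf with probability at least $\eps^{1/10}$.
\end{enumerate}
\end{proposition}

Theorem~\ref{t:main} follows by repeating this protocol. In case (a), each bit uses up variance at a rate that beats $\eps^2$ by a factor of $2^B/T^{O(1)}$. Case (b) cannot occur many times before the agents agree.

\section{Conclusion}\label{s:conc}

We showed that Aaronson's quadratic bound can be improved by an almost polynomial factor for every prior. The improvement comes from letting agents remain slightly unsure whether they have been told anything.

The factor $\log\log(1/\eps)$ in the exponent has a single source. Each restart loses a power of $T$, so it must be preceded by about $\log T$ applications of Proposition~\ref{p:push}, and these must fit within the budget $W$. Whether $\eps^{-2+c}$ bits suffice for a constant $c>0$ remains open. So does the question of whether the logarithmic lower bound can be improved when $\delta$ is fixed.

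\appendix
\section{Proofs}\label{s:proofs}

\subsection{Proof of Lemma~\ref{l:var}}
\begin{proof}
The value and the estimates are conditional expectations of $f$ along increasing filtrations. This gives (i), and Jensen's inequality gives (ii). For (iii), we have $\E|G_\beta-v_0|+\E|H_\alpha-v_0|\ge\eps\delta/2$. If Alice announces whether $G_\beta\ge v_0$, then $\E|v_1-v_0|=\E|G_\beta-v_0|$. The same holds for Bob.
\end{proof}

\subsection{Proof of Lemma~\ref{l:sim}}
\begin{proof}
Add trivial splits so that every leaf has depth $d$. To simulate a split of $(\alpha,\beta)$, draw $\lceil K^2\ln 2d\rceil$ independent public outcomes $(\alpha',\beta')$. For each one, Alice sends 1 with probability $\alpha'(x)/(K\alpha(x))$ and Bob sends 1 with probability $\beta'(y)/(K\beta(y))$. Select the first outcome for which both send 1, and declare failure if there is none.

Each trial is accepted with probability exactly $K^{-2}$, whatever the signals. So each split fails with the same probability, which is at most $1/(2d)$. Given the signals and acceptance, the selected outcome has density $\alpha'(x)\beta'(y)/(\alpha(x)\beta(y))$ relative to $\Pr_0$. These densities multiply along the tree to give the induced law.
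\end{proof}

\subsection{Proof of Lemma~\ref{l:bal}}
\begin{proof}
We build the scheme in phases, each of which is one split. At every time, each row $x$ and column $y$ is either \emph{active} or \emph{frozen}. Once a row is frozen, $a(x)$ never changes again, and we \emph{record} its error $Q_X(x)a(x)|g(x)-1|$ at that moment. Columns are treated in the same way. The sets $X_*,Y_*$ consist of the frozen rows and columns. Let $s=s_X+s_Y$ be the current error of the active rows and columns, as in (iii).

Fix a large integer $k_0$, let $t_0=4k_0^3$, and let $\theta$ be small given $t_0$. Put $\gamma=\theta^2/(2t_0)$ and $K=B^{2/\gamma}$. Apart from $K$, these are absolute constants.

\medskip\noindent\emph{Step 1: a dichotomy.}
Consider a phase that starts with $0<s<1$, and assume by symmetry that $s_X\ge s_Y$. At the start of the phase, define
\[
\pi=Q_Xa,\quad\pi'=Q_Yb,\quad A=1+\av a,\quad A'=1+\av b,\quad\varphi=(g-1)/s,\quad h_0=h,
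\]
restricting $\pi$ and $\pi'$ to the rows and columns that are active then. During the phase we multiply $a$ and $b$ by positive functions $p$ and $q$, initially 1. A row or column is frozen as soon as its multiplier leaves $[1/K,K]$.

For functions on the currently active rows, define
\[
[u,e]=\sum\pi p\,ue,\qquad\|u\|^2=A^{-1}\sum\pi p^{1+\gamma}u^2,\qquad\|e\|_*^2=A\sum\pi p^{1-\gamma}e^2 .
\]
These two norms are dual under the pairing. Make the same definitions for columns, using $\pi',q,A'$. Summing over active columns and active rows respectively, let
\[
\Gamma w(x)=s^{-1}\sum_y\pi'(y)q(y)w(y)F(x,y),\qquad\Gamma^*u(y)=s^{-1}\sum_x\pi(x)p(x)u(x)F(x,y).
\]
Then $[u,\Gamma w]=[w,\Gamma^*u]$. We claim that one of the following holds:
\begin{enumerate}
\item[(1)] some $w$ has $\|w\|\le1/\theta$ and $\|\varphi-\Gamma w\|_*\le\theta$;
\item[(2)] some $u$ has $\|u\|\le1/\theta$, $[u,\varphi]=1$, and $\|\Gamma^*u\|_*\le\theta$.
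\end{enumerate}
Let $w$ minimize $\|\varphi-\Gamma w\|_*^2+\theta^4\|w\|^2$, with minimum $V$. If $V\le\theta^2$, then (1) holds. Otherwise put $u_0=Ap^{-\gamma}(\varphi-\Gamma w)$, so that $\|u_0\|=\|\varphi-\Gamma w\|_*\le\sqrt V$. The first-order condition gives $\|\Gamma^*u_0\|_*=\theta^4\|w\|\le\theta^2\sqrt V$ and $[u_0,\varphi]=V$. Hence $u=u_0/V$ satisfies (2).

\medskip\noindent\emph{Step 2: one phase.}
We keep a scalar $\kappa$, initially 1, and take steps using independent fair signs. In case (1), replace $q$ by $q(1\pm\iota w)$ and $\kappa$ by $\kappa\pm\iota$, with the same sign. In case (2), replace $p$ by $p(1\pm\iota u)$. Here $1/\iota$ is an integer so large that $\iota|u|,\iota|w|\le1/2$ at all times. Such an integer exists because there are finitely many signals and active multipliers lie in $[1/K,K]$. The phase ends when $\kappa\in\{0,k_0\}$ or after $t_0/\iota^2$ steps.

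Only one of $p,q$ changes in each step. So $p(x)$, $q(y)$, $p(x)q(y)$, and $p(x)\kappa$ are martingales. In particular the phase is a split of ratio $2K$, and (i) holds.

The walk $\kappa$ reaches $k_0$ with probability at most $1/k_0$, and it makes at most $k_0/\iota^2$ steps in expectation. Each step of type (2) moves the martingale $\sum\pi p\varphi$ by $\pm\iota$. This martingale is bounded in absolute value by the nonnegative martingale $\sum\pi p|\varphi|$, which starts at or below 1 and reaches $k_0$ with probability at most $1/k_0$. Until then, the expected number of steps of type (2) is at most $(k_0+1)^2/\iota^2$. By Markov's inequality and the choice of $t_0$,
\begin{equation}\label{e:kappa}
\Pr\nolimits_0(\kappa\ne0\text{ at the end of the phase})\le3/k_0 .
\end{equation}

Define $e$ and $e'$ by $(g-1)/s=\kappa\varphi+e$ and $h=h_0+se'$. Stop $e(x)$ when $x$ is frozen, and likewise for $e'(y)$. Let
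\[
U=A\sum\pi p^{1-\gamma}e^2,\qquad S=A^{-1}\sum\pi p^{1+\gamma},
\]
where the sums now include rows frozen during this phase. A step of type (1) increases the mean of $U$ by at most $\iota^2\theta^2$ and leaves $S$ unchanged. A step of type (2) does not increase the mean of $U$, by concavity of $p^{1-\gamma}$. It increases the mean of $S$ by at most $2\gamma\iota^2\|u\|^2$. So at the end of the phase $\E_0U\le\theta^2t_0$ and $\E_0S\le2$. By Cauchy--Schwarz,
\[
\E_0\sum\pi p|e|\le\theta\sqrt{2t_0}.
\]
The same argument, with the two types of step exchanged, bounds $\E_0\sum\pi'q|e'|$.

Let $s'$ be the error at the end of the phase. Then
\[
s'/s\le\kappa\sum\pi p|\varphi|+s^{-1}\sum\pi'q|h_0-1|+\sum\pi p|e|+\sum\pi'q|e'| .
\]
The first term has mean $s_X/s\le1$, and by \eqref{e:kappa} it vanishes with probability at least $1-3/k_0$. The second has mean $s_Y/s\le1/2$. Taking square roots term by term gives the first of the following bounds:
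\begin{equation}\label{e:phase}
\E_0\sqrt{s'}\le0.9\sqrt s,\qquad\E_0[s'+\text{errors recorded in the phase}]\le2s .
\end{equation}
The second follows from the same decomposition, with $\kappa$ stopped for each row at the time it is frozen.

The rows frozen in the phase have $\sum\pi p\le AS K^{-\gamma}+A/K$, which has mean at most $3A/B^2$. Also $p\ln p\le p^{1+\gamma}/\gamma$, so the phase increases the mean of $\av{a\ln a}$ by at most $2A/\gamma$. The same bounds hold for columns.

\medskip\noindent\emph{Step 3: iteration.}
Run $30B$ phases, stopping early if $s=0$ or $s\ge1$ at the start of a phase. After each phase, also freeze all rows with $a\ge2^{CB}$ and all columns with $b\ge2^{CB}$. This can only reduce $s$, and it keeps the total ratio below $2K2^{CB}$.

Since $\E_0A=2$, the rows frozen within phases contribute $O(1/B)$ to $\E_0\av{a\one_{X_*}}$. At the end $\E_0\av{a\ln a}=O(B)$, and $a\ln a\ge-1$. So the rows frozen between phases contribute $O(1/C)$. Taking $C$ of order $1/\eta$ gives the first bound in (ii).

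Let $s_j$ be the error after $j$ phases. By \eqref{e:phase}, we stop with $s\ge1$ with probability at most $\eta$, and
\[
\E_0[s_j;\ s_j<1,\text{ not stopped earlier}]\le\E_0[\sqrt{s_j};\ \text{not stopped earlier}]\le0.9^j\eta .
\]
As $0.9^{30B}\le2^{-4B}$, Markov's inequality gives $\Pr_0(s>2^{-7B})=O(\eta)$. Summing the second bound in \eqref{e:phase} over phases shows that the final error and all recorded errors together have mean $O(\eta)$. This proves (iii).

Finally, after row $x$ is frozen, $a(x)$ is constant and $g(x)$ is a martingale. So $|\E_0\av{a(g-1)\one_{X_*}}|$ is at most the mean recorded error, which completes (ii).
\end{proof}

\subsection{Proof of Proposition~\ref{p:push}}

We first show how to reach a rectangle whose marginals are close to prescribed measures. Fix positive weights $r(x)$ and $r'(y)$. For a rectangle $R=(\alpha',\beta')$, let $Q_X$ and $Q_Y$ be the probability measures proportional to $\alpha'r$ and $\beta'r'$. Call $R$ \emph{$\eta$-regular} if the $\ell_1$ distances from the marginals of $\mu_R$ to $Q_X$ and $Q_Y$ sum to at most $\eta$. Also define
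\[
\phi(x)=\frac{r(x)}{\sum_y\mu(x,y)\beta'(y)},\qquad\phi'(y)=\frac{r'(y)}{\sum_x\mu(x,y)\alpha'(x)} .
\]

\begin{lemma}\label{l:reg}
For each $\eta>0$ there is $c_1>0$ with the following property. If $\phi,\phi'\in[\eps^3,1/\eps]$ with $\mu_R$-probability at least $0.99$, then some protocol from $R$ of length $O(\log T)$ ends at an $\eta$-regular rectangle with probability at least $c_1$.
\end{lemma}

\begin{proof}
A \emph{class} is an interval $[2^i,2^{i+1})$. At the start of each round, each agent has a public window of $k$ consecutive classes. Initially $k=O(T)$, and the windows cover $[\eps^3,1/\eps]$. The agents announce the classes containing their current values of $\phi$ and $\phi'$, or announce that they are outside the window. In the latter case the protocol stops.

Bob's answer divides $\phi(x)$ by its conditional probability given $x$. That probability is below $k^{-2}$ with probability at most $2/k$. Otherwise the new $\phi(x)$ lies in the $\lceil2\log k\rceil+1$ classes starting with the one Alice announced, and these form her next window. The same holds for Bob. We continue while $k>100$, using $O(\log T)$ bits in all.

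Since $k$ at least halves each round, the chance of ever leaving a window is at most $0.1$. So with probability at least $1/2$ we reach a node with posterior $\nu$ at which some pair of classes, corresponding to a set $X_1\times Y_1$, has probability at least $\kappa=1/20000$.

At this node, condition $Q_X,Q_Y$ on $X_1,Y_1$, and let $P=\nu/(Q_X\otimes Q_Y)$ on $X_1\times Y_1$. As $\phi$ and $\phi'$ vary by a factor of at most 2 there, all row and column averages of $P$ are at most 2. The overall average is at least $\kappa$. So the rows with average at least $\kappa/2$ form a set $X_2$ with $Q_X(X_2)\ge\kappa/4$. Condition $Q_X$ on $X_2$, leaving $P$ unchanged. Now all row averages are at least $\kappa/2$, and all column averages are at most $8/\kappa$.

Consider the zero-sum game with payoff $\av{u\,Pw}$. The minimizer chooses $0\le u\le2^i$, the maximizer chooses $0\le w\le2^j$, and both functions must have mean 1. Its value $V(i,j)$ lies in $[\kappa/2,8/\kappa]$, is nonincreasing in $i$, and is nondecreasing in $j$. By telescoping, for any integer $k$ some $(i,j)\in\{1,\dots,k\}^2$ has
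\[
\Delta:=[V(i-1,j)-V(i,j)]+[V(i,j)-V(i,j-1)]\le\frac{16}{\kappa k}.
\]
Let $(u,w)$ be a saddle point there, with value $V$, and put $h=P^{\top}u$. For some threshold $t$, we have $w=2^j$ where $h>t$ and $w=0$ where $h<t$. Thus $\av{w|h-t|}=V-t$. Any $w'\le2^{j-1}$ with mean 1 earns at most $t+(V-t)/2$ against $u$. Hence $V-t\le2[V(i,j)-V(i,j-1)]$. Together with the symmetric argument for $u$, this gives
\[
\av{w|P^{\top}u-V|}+\av{u|Pw-V|}\le4\Delta .
\]

Finally, Alice sends 1 with probability $2^{-i}u\one_{X_2}$, and Bob sends 1 with probability $2^{-j}w\one_{Y_1}$. Both send 1 with probability at least $2^{-2k}\kappa^2/8$. The resulting rectangle is $(4\Delta/V)$-regular, which suffices when $k$ is large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:push}]
Discard signals of probability zero under $\mu_R$. Let $v=v(R)$, $D=\delta z/100\le\Theta$, and $t=v-D$. Define the pulls
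\[
r(x)=\sum_y\mu(x,y)\beta(y)(t-f(x,y)),\qquad r'(y)=\sum_x\mu(x,y)\omega\,(t-f(x,y)).
\]
On the supports of $\alpha'$ and $\beta'$, the hypotheses give
\begin{equation}\label{e:pull}
r(x)\ge\frac z2\sum_y\mu(x,y)\beta(y),\qquad r'(y)\ge\frac\Lambda4\sum_x\mu(x,y)\omega .
\end{equation}

\noindent\emph{Step 1: a regular rectangle.}
By \eqref{e:guard} and \eqref{e:pull}, at $R$ we have $\phi\ge z/(2W)\ge\eps^3$ and $\phi'\ge\Lambda/(8W)\ge\eps^3$. Their means under $\mu_R$ are at most $m(\alpha',\beta)/m(R)\le2W^2$ and $m(\omega,\beta')/m(R)\le W^2$. So Lemma~\ref{l:reg} applies.

Let $\eta$ be a sufficiently small constant, and apply that lemma with $\eta^2$. Its protocol has $T^{O(1)}$ leaves. So with probability at least $c_1/2$ it ends at an $\eta^2$-regular rectangle $R''=(\alpha'',\beta'')$, with $\alpha''\le\alpha'$ and $\beta''\le\beta'$, whose mass satisfies
\[
M:=m(R'')\ge T^{-O(1)}m(R).
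\]

Let $C_1$ be the constant of Lemma~\ref{l:bal} for $2\eta$. Call a scheme \emph{small} if it is a scheme of the size in that lemma, followed by one bit. Suppose that from every such $R''$ some small scheme has $\E|v_\infty-v|>\eta^2D$. Appending these schemes to the protocol gives the second alternative of the proposition, with $c_*=c_1\eta^2\delta/200$ and $C_*$ large. So we may fix $R''$ from which
\begin{equation}\label{e:small}
\E|v_\infty-v|\le\eta^2D\qquad\text{for every small scheme.}
\end{equation}

\noindent\emph{Step 2: balancing.}
Let $Z=\sum\alpha''r$ and $Z'=\sum\beta''r'$, so that $Q_X=\alpha''r/Z$ and $Q_Y=\beta''r'/Z'$. Define
\[
P=\frac{\mu_{R''}}{Q_X\otimes Q_Y},\qquad F=\frac{P(f-t)}D,\qquad E=F-P=\frac{P(f-v)}D,
\]
where products are entrywise. Take any scheme of the size in Lemma~\ref{l:bal}, acting on $R''$ through multipliers $(a,b)$. Append Alice's announcement of the sign of $Eb(x)$, or Bob's announcement of the sign of $E^{\top}a(y)$. Then \eqref{e:small} gives
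\begin{equation}\label{e:resid}
\E_0\av{a|Eb|}\le\eta^2,\qquad\E_0\av{b|E^{\top}a|}\le\eta^2 .
\end{equation}
For the trivial scheme, \eqref{e:resid} and regularity give $\av{|F1-1|}+\av{|F^{\top}1-1|}\le3\eta^2$. So we can apply Lemma~\ref{l:bal} to $F$, and \eqref{e:resid} holds for the resulting scheme.

We have $Pb=1+(g-1)-Eb$. By \eqref{e:resid} and part (ii) of the lemma, the nonnegative quantity $\av{a\,Pb\,\one_{X_*}}$ has mean $O(\eta)$. Let $L=\av{a\,Pb}$. Using part (iii) on the rows outside $X_*$, we get $\E_0|L-\av a|=O(\eta)$. Symmetrically, $\av{b\,P^{\top}a\,\one_{Y_*}}$ and $|L-\av b|$ have mean $O(\eta)$.

It follows that $\xi=\min(\av a,\av b)$ has $\E_0\xi\ge1-O(\eta)$. Part (i) gives $\E_0\xi^2\le1$, so $\E_0(\xi-1)^2=O(\eta)$. The implied constants in this step are absolute. Hence, for small $\eta$, some leaf satisfies
\begin{equation}\label{e:leaf}
L,\av a,\av b\in[\tfrac12,2],\qquad\av{a\,Pb\,\one_{X_*}}+\av{b\,P^{\top}a\,\one_{Y_*}}\le\frac\delta{20},\qquad s\le2^{-7B}.
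\end{equation}

\noindent\emph{Step 3: adding the babblers.}
For this leaf, put $\alpha_1=\alpha''a$, $\beta_1=\beta''b$, and
\[
\lambda_A=\frac{MD}{Z'},\qquad\lambda_B=\frac{MD}Z,\qquad\alpha^*=\alpha_1+\lambda_A\omega,\qquad\beta^*=\beta_1+\lambda_B\beta .
\]
For $x$ in the support of $\alpha''$, the definitions give
\[
\sum_y\mu(x,y)\beta^*(y)(f(x,y)-t)=\lambda_B\,r(x)\,(g(x)-1).
\]
Multiplying absolute values by $\alpha_1(x)$ and summing,
\[
\sum_{x\notin X_*}\sum_y\mu(x,y)\alpha_1(x)\beta^*(y)\,|G_{\beta^*}(x)-t|\le MDs\le2^{-B}M\eps .
\]
The symmetric bound holds for $H_{\alpha^*}$.

Now split $(\alpha^*,\beta^*)$ into its four product terms. The term $(\alpha_1,\beta_1)$ has mass $ML\ge M/2$. Within it, \eqref{e:leaf} and Markov's inequality show that both $G_{\beta^*}$ and $H_{\alpha^*}$ are within $\eps/2$ of $t$, except on mass $(\delta/20+4\cdot2^{-B})M$. By \eqref{e:pull} and \eqref{e:leaf}, the two mixed terms satisfy
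\[
m(\alpha_1,\lambda_B\beta)\le\frac{2MD\av a}z\le\frac{\delta M}{25},\qquad m(\lambda_A\omega,\beta_1)\le\frac{4MD\av b}\Lambda=o(M).
\]
For the last term, \eqref{e:pull} and \eqref{e:guard} give $Z\ge zM/(2W)$ and $Z'\ge\Lambda M/(8W)$. Thus $\lambda_B\le W$ and $\lambda_A\le8W^{-4}$. Also $m(\omega,\beta)\le Wm(R)\le W^2M$, so
\[
m(\lambda_A\omega,\lambda_B\beta)\le8M/W=o(M).
\]
The estimates therefore differ by more than $\eps$ on mass at most $\delta M/4$, out of a total of at least $M/2$. So $(\alpha^*,\beta^*)$ is agreeing.

Finally, $a,b\le2^{C_1B}\le W/2$ gives $\alpha^*\le W^2(\alpha+\omega)$ and $\beta^*\le W^2\beta$. By \eqref{e:guard}, $m(\alpha,\beta)\le2m(\omega,\beta)\le WT^{O(1)}M$, so $m(\alpha^*,\beta^*)\ge W^{-2}m(\alpha,\beta)$. Dividing both $\alpha^*$ and $\beta^*$ by $W^2$ shows that the node is good.
\end{proof}

\subsection{Proof of Proposition~\ref{p:amp}}
\begin{proof}
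Suppose that every guarded continuation of length at most $\ell$ ends at a good node with probability less than $1/W$. Let $v_0$ be the value of the given node. Replacing $f$ by $1-f$ if necessary, assume $v_0\ge\bar H+\Lambda$.

Let $\psi(u)=\max(u,0)^{3/2}$, and let $G_\tau$ be Alice's estimate after $\tau$ further bits. Define
\[
M_j=\sup\E\,\psi(G_\tau-G_{\tau-1}),
\]
where the supremum is over guarded continuations and integers $1\le\tau\le j\ell_1$.

For $\tau\le3B\ell_1$, we can append Alice's announcement of $G_\tau$ to within $\eps$ and apply calmness. This gives
\begin{equation}\label{e:G}
\E(G_\tau-v_0)^2\le4\sigma^2 .
\end{equation}
Hence $M_{3B}\le(4\sigma)^{3/2}=8\cdot2^{3B/4}\eps^{3/2}$. Let $M_*=2^{-3B/2}\eps^{3/2}$. We will show that $M_1\ge M_*$ and that $M_{j+1}\ge2M_j$ for $j<3B$, which contradicts this bound.

\medskip\noindent\emph{Step 1: $M_1\ge M_*$.}
Let $e=\eps\delta/100$. In guarded form, have Alice announce an interval of length $e$ containing $G_0$. Then have Bob announce an interval of length $e$ containing his current estimate $H$. Let $G$ and $v$ be Alice's final estimate and the final value. Since $v$ is the mean of both $G$ and $H$ given the transcript,
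\[
\E|G-H|\le\E|G-v|+\E|v-H|\le2\E|G-G_0|+2e .
\]
If $M_1<M_*$, each bit has $\E|G_\tau-G_{\tau-1}|\le2M_1^{2/3}\le2^{1-B}\eps$. So $\E|G-G_0|\le e$ and $\E|G-H|\le\eps\delta/25$. The final node is then agreeing, and hence good, with probability at least $23/25$. This is a contradiction.

\medskip\noindent\emph{Step 2: a scheme with large movement.}
Choose a continuation and a time $\tau\le j\ell_1$ with $\E\psi(G_\tau-G_{\tau-1})\ge M_j/2$. Let $S=(\alpha,\beta,\omega)$ be the random node after $\tau-1$ bits. Only nodes $S$ where Bob speaks contribute. At the other nodes we stop and set $z=0$ below.

We define a scheme from $S$. Bob sends his bit. If $G_{\tau-1}$ or $G_\tau$ is more than $\Theta$ from $v_0$, Alice says so, and we stop and set $z=0$. Otherwise she announces grid intervals of length $2^{-3B}\eps$ containing $G_{\tau-1}$ and $G_\tau$. This takes at most $20B$ bits in all. Let $\bar G$ be the upper end of the first interval. For any later rectangle $R$, put $z=v(R)-\bar G$.

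Just after the announcement, $z_0\ge G_\tau-G_{\tau-1}-2^{1-3B}\eps$. By \eqref{e:G} and H\"older's inequality, the event that Alice stops contributes $O(\sigma^2\Theta^{-1/2})$ to $\E\psi(G_\tau-G_{\tau-1})$. Note that $\sigma^2\Theta^{-1/2}=2^{-2B}\eps^{3/2}=o(M_*)$. Since $\psi(u+w)\le2\psi(u)+2\psi(w)$, we obtain
\[
\E\psi(z_0)\ge M_j/5 .
\]

We now perform $n$ rounds, writing $R_k$ and $z_k$ for the rectangle and its value of $z$ after $k$ rounds. Call $R_k$ \emph{live} if
\[
z_k\ge\eps^2,\qquad|v(R_k)-v_0|\le\Theta,\qquad m(\omega,\beta)\le Wm(R_k),\qquad S\text{ is not good}.
\]
At a live rectangle we apply the scheme from Proposition~\ref{p:push}, and elsewhere we do nothing. The hypotheses of that proposition hold. Indeed, the total ratio since $S$ is at most $2^{20B+C_*nB}\le W$. Also $\bar G\ge v_0-\Theta$ gives $z_k\le2\Theta$, and $v(R_k)\ge\bar H+\Lambda-\Theta$.

The whole scheme has depth $O(T)$ and ratio $T^{C_*}$. So its simulation from Lemma~\ref{l:sim} has length at most $\ell_1$, even in guarded form. Applying calmness for each value of the public coins, together with Lemma~\ref{l:var}(ii), gives $\E(v(R_k)-v_0)^2\le2\sigma^2$.

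We claim that rectangles that are not live contribute $o(M_*)$ to $\E\psi(z_k)$.
\begin{itemize}
\item Those with $z_k<\eps^2$ contribute at most $\eps^3$.
\item Those with $|v(R_k)-v_0|>\Theta$ have $z_k\le2|v(R_k)-v_0|$, so they contribute $O(\sigma^2\Theta^{-1/2})$.
\item The remaining ones have $\psi(z_k)\le(2\Theta)^{3/2}$. The node $S$ is good with probability less than $1/W$. The mean of $m(\omega,\beta)/m(R_k)$ under the induced law is at most $\E\rho(S)\le10$. So these rectangles contribute at most $11(2\Theta)^{3/2}/W$, which is $o(M_*)$ because $W\ge2^{20B}$.
\end{itemize}

Let $\chi(u)=u^2/(1+u)$, which is increasing and convex for $u\ge0$. There is an absolute constant $c>0$ such that $\psi(1+u)\ge1+3u/2+c\chi(|u|)$ for all real $u$. At a live rectangle, the next increment of $z$ has mean zero and mean absolute value at least $c_*z_k$. By Jensen's inequality, the round multiplies the conditional mean of $\psi(z)$ by at least $1+c\chi(c_*)$. Live rectangles carry at least half of $\E\psi(z_k)$, so
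\[
\E\psi(z_n)\ge(1+c\chi(c_*)/2)^n\,M_j/5 .
\]

\noindent\emph{Step 3: returning to a single bit.}
Continue from $S$ with the guarded simulation of this scheme, and let $G'$ be Alice's final estimate. Condition on success and on a leaf at which we did not set $z=0$. Then $G'$ has mean $v(R_n)$ and $G_{\tau-1}\le\bar G$. By Jensen's inequality,
\[
\E\psi(G'-G_{\tau-1})\ge\tfrac12\E\psi(z_n).
\]
Fix the public coins so that this inequality persists. The difference $G'-G_{\tau-1}$ is a sum of at most $\ell_1$ increments, and $\psi(\sum_iu_i)\le\ell_1^{1/2}\sum_i\psi(u_i)$. So one of these increments shows that
\[
M_{j+1}\ge\tfrac1{10}\,\ell_1^{-3/2}(1+c\chi(c_*)/2)^nM_j .
\]
The right-hand side is at least $2M_j$ when $C_2$ is large enough.
\end{proof}

\subsection{Proof of Proposition~\ref{p:attempt}}
\begin{proof}
Consider the following guarded protocol. Bob announces $\bar H$, and then there are $N$ rounds. If the current node is agreeing, the round is empty. Otherwise, if the node is not calm, we run the guarded form of a protocol witnessing this. In the remaining case we run the guarded form of the bit in Lemma~\ref{l:var}(iii). By Lemma~\ref{l:var}(ii), inserting forecasts does not reduce the movement in either case.

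If this protocol satisfies (a) or (b), we are done, so suppose it satisfies neither. Then $V=\E(v_\infty-v_0)^2<N\sigma^2/200$. Each round starts at an agreeing node with probability less than $1/10$. By Lemma~\ref{l:var}(i), the expected number of rounds starting at a node that is neither agreeing nor calm is at most $N/200$.

Next consider a round starting at a calm node that is neither agreeing nor far. The value moves by at least $\eps\delta/4$ in mean absolute value. So the round increases the mean of the convex function $\sqrt{(v-\bar H)^2+\Lambda^2}$ by $\Omega(\eps^2/\Lambda)$. No round decreases this mean, and its total increase is at most $\E|v_\infty-\bar H|\le\sqrt V+\eps$. Since $\sigma\le\eps^{0.999}$ and $\Lambda\le\eps^{0.994}$, the expected number of such rounds is
\[
O(\Lambda\sigma\sqrt N/\eps^2)=o(N).
\]

At the start of any round, $\rho>10$ with probability at most $1/10$. So there is a round that starts, with probability at least $1/2$, at a node that is calm and far and has $\rho\le10$. Stop the protocol there, and at each such node append the continuation from Proposition~\ref{p:amp}. The new protocol ends at a good node with probability at least $1/(2W)$.

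Now let Alice toss a private fair coin at the outset, and either follow this protocol or act as the babbler throughout. Her likelihood at a node becomes $(\alpha+\omega)/2$. At a good final node, she sends 1 with probability $\alpha^*(x)/(\alpha(x)+\omega)$, and Bob sends 1 with probability $\beta^*(y)/\beta(y)$. The leaf at which both send 1 has the agreeing rectangle $(\alpha^*/2,\beta^*)$. These leaves have total probability at least $W^{-7}/4\ge\eps^{1/10}$, so (b) holds.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
\begin{proof}
Apply Proposition~\ref{p:attempt} repeatedly, each time to the current posterior, until the current node is agreeing. By Lemma~\ref{l:var}(i), the expected number of applications in case (a) is at most $50/(N\sigma^2)$. Each application in case (b) ends the process with probability at least $\eps^{1/10}$, so there are at most $\eps^{-1/10}$ of these in expectation. The expected number of bits is therefore at most
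\[
T^{O(1)}\left(\sigma^{-2}+N\eps^{-1/10}\right)=T^{O(1)}\,2^{-B}\eps^{-2}.
\]
Cut the protocol off at $2/\delta$ times this bound. It is cut off with probability at most $\delta/2$. Otherwise it ends at an agreeing node, where the estimates differ by more than $\eps$ with conditional probability at most $\delta/2$. So the agents $(\eps,\delta)$-agree. As $B=\lfloor c_0T/\log T\rfloor$, the length is at most $\eps^{-2+c_0/(2\log\log(1/\eps))}$ for small $\eps$.
\end{proof}

\end{document}
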